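\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\id}{{\rm id}}
\newcommand{\BS}{{\rm BS}(1,2)}
\newcommand{\bd}{{\sc Proof}.\ \ }

\title[The converse of Thurston's stability theorem]
{Groups of germs of $C^1$ diffeomorphisms and the converse of
Thurston's stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

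\begin{abstract}
By Thurston's stability theorem, the germs of $C^1$ diffeomorphisms of
$(\R^n,0)$ tangent to the identity form a locally indicable group.
We prove that local indicability does not characterize its finitely
presented subgroups, even if $n$ is allowed to vary: every representation
of Thompson's group $F$ by $C^1$ germs has abelian image. In contrast,
every countable poly-(torsion-free abelian) group is realized by $C^\infty$
germs of the plane infinitely tangent to the identity.
\end{abstract}

\maketitle

\section{Introduction}

W. Thurston \cite{T} found a basic algebraic restriction on the holonomy
of a $C^1$ foliation. Let $\GG_n$ be the group of germs at $0$ of the
$C^1$ diffeomorphisms of $\R^n$ fixing $0$, and let $\TT_n$ be the subgroup
of the germs whose derivative at $0$ is the identity. A group is
{\em locally indicable} if each of its nontrivial finitely generated
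subgroups maps onto $\Z$.

\begin{theorem} {\rm (W. Thurston)} \ \
The group $\TT_n$ is locally indicable for every $n$.
\end{theorem}

It follows that ${\rm Diff}^1_+([0,1])$ is locally indicable. For this
group further restrictions are known. D. Calegari \cite{C} constructed
actions of locally indicable groups on the interval which are not
conjugate to $C^1$ actions, and A. Navas \cite{N} obtained an algebraic
obstruction.

\begin{theorem} {\rm (A. Navas)} \ \
There is a finitely generated locally indicable group which does not
embed in ${\rm Diff}^1_+([0,1])$.
\end{theorem}

See \cite{BMNR} for another example. These results concern actions.
For a group of germs, each relation holds only on a neighbourhood of the
origin, and orbits may leave this neighbourhood. Thus the following
question is not covered by them. We know of no answer in the literature,
even with $n$ fixed to be $1$.

\begin{question}\label{Q}
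Does every finitely generated locally indicable group embed in $\TT_n$,
or at least in $\GG_n$, for some $n$?
\end{question}

We answer it in the negative, with one group for all dimensions.
Recall that Thompson's group $F$ is finitely presented, bi-orderable and
locally indicable. It acts faithfully on the interval by $C^\infty$
diffeomorphisms \cite{GS}, so the obstruction below is specific to germs.

\begin{theorem}\label{A}
For every $n\geq1$, every homomorphism from $F$ to $\GG_n$ has abelian
image.
\end{theorem}

The following consequences are immediate.

\begin{corollary}
{\rm (1)} In a $C^1$ foliation of any codimension, a leaf with fundamental
group $F$ has abelian holonomy.

{\rm (2)} A simple group containing a copy of $F$ has no nontrivial
homomorphism to $\GG_n$.
\end{corollary}

Obstructions to $C^1$ actions often come from solvable groups such as
$$\BS=\langle a,b\mid aba^{-1}=b^2\rangle;$$
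see \cite{Mc,BMNR}. Our second result shows that groups of this kind cannot
be used to answer Question \ref{Q}. Let $\CC$ be the smallest class of groups
which contains the trivial group, and contains a group $G$ whenever one of
the following holds.

\begin{itemize}
\item[(C1)] Every finitely generated subgroup of $G$ belongs to $\CC$.
\item[(C2)] Every nontrivial element of $G$ survives in a quotient
belonging to $\CC$.
\item[(C3)] There is an epimorphism $G\to\Z$ whose kernel belongs to $\CC$.
\end{itemize}

This class contains all the groups having a finite subnormal series with
torsion-free abelian factors. Hence it contains the locally indicable
polycyclic groups, the finite powers of $\BS$, the residually torsion-free
nilpotent groups and the free-by-$\Z$ groups.

\begin{theorem}\label{B}
Let $n\geq2$. Every countable group in $\CC$ is isomorphic to a group of
germs of $C^\infty$ diffeomorphisms of $(\R^n,0)$ infinitely tangent to
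the identity.
\end{theorem}

The closest earlier construction is that of B. Farb and J. Franks \cite{FF},
who embed the finitely generated residually torsion-free nilpotent groups in
${\rm Diff}^1_+([0,1])$. We do not obtain a characterization of all the
countable subgroups of $\TT_n$.

The proof of Theorem \ref{A} starts from Thurston's estimate for the
displacement of a commutator. It is iterated on a shrinking sequence of
balls, as in \'E. Ghys' study \cite{G} of analytic diffeomorphisms close to
the identity. The group $F$ has a subgroup which is conjugated into its own
commutator subgroup by some element $t$. Each use of $t$ reduces
displacements, but costs a fixed amount of radius, so $t$ can be used only
finitely many times. The main point is to replace $t$ by a sequence of
conjugators whose displacements are summable. Our bounds for their Lipschitz
constants grow doubly exponentially, but this loss can be absorbed.

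Section 2 contains this iteration, and Theorem \ref{A} is deduced in
Section 3. Section 4 is devoted to Theorem \ref{B}. In Section 5 we show
that Theorem \ref{B} fails for $n=1$.

\section{A criterion for the triviality of germs}

This section is devoted to the following statement.

\begin{proposition}\label{key}
Let $K$ be a finitely generated subgroup of a group $G$. Suppose that
there are $t\in G$ and $c\in K$ such that
\begin{itemize}
\item[(i)] $tKt^{-1}\subset[K,K]$, and
\item[(ii)] $tht^{-1}=chc^{-1}$ for every $h\in tKt^{-1}$.
\end{itemize}
Then every homomorphism $\rho:G\to\TT_n$ is trivial on $K$.
\end{proposition}

Condition (ii) says that the endomorphism $k\mapsto tkt^{-1}$ of $K$ is
idempotent up to conjugation. The link between such endomorphisms and the
group $F$ is classical \cite{FH}.

For a map $f:\R^n\to\R^n$, put $d_f(x)=|f(x)-x|$, and let $\ell(f)$ be the
Lipschitz constant of $f-\id$. We write $B(r)$ for the closed ball of
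radius $r$ about $0$. The next lemma is the estimate behind Thurston's
theorem.

\begin{lemma}\label{comm}
Let $f_1,\dots,f_q$ be homeomorphisms of $\R^n$ with
$\ell(f_i^{\pm1})\leq\varepsilon\leq1$, and let $\Delta(x)$ be the largest
of the numbers $d_{f_i^{\pm1}}(x)$. If $w$ is a word of length at most $m$
in the $f_i^{\pm1}$, in which each $f_i$ has exponent sum zero, then
$$d_w(x)\leq m2^m\varepsilon\,\Delta(x)\qquad(x\in\R^n).$$
\end{lemma}

\bd
Write $w=g_k\cdots g_1$ with $k\leq m$. Put $u_i=g_i-\id$, $x_0=x$ and
$x_i=g_i(x_{i-1})$. Since
$$|x_i-x|\leq(1+\varepsilon)|x_{i-1}-x|+\Delta(x),$$
we have $|x_i-x|\leq(2^i-1)\Delta(x)$. Now
$$w(x)-x=\sum_{i=1}^k\bigl(u_i(x_{i-1})-u_i(x)\bigr)+\sum_{i=1}^ku_i(x).$$
The first sum has norm at most $m2^{m-1}\varepsilon\Delta(x)$. The terms
of the second can be arranged in pairs coming from mutually inverse letters
$f$ and $f^{-1}$. With $u=f-\id$, such a pair adds up to
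$u(x)-u(f^{-1}(x))$, which has norm at most $\varepsilon\Delta(x)$.
\qed

\medskip
{\sc Proof of Proposition \ref{key}}. \ \
Choose a finite generating set $S$ of $K$ containing $c$. Let $W$ be the
free group on $S$, and put $S^\pm=S\cup S^{-1}\subset W$. By (i), there is
an endomorphism $\Phi$ of $W$ such that for each $s\in S$, the word $\Phi(s)$
lies in $[W,W]$ and represents $tst^{-1}$. Let $m$ bound the lengths of
these words. By (ii), the finitely many relations
\begin{equation}\label{rel}
t\,s=\Phi(s)\,t,\qquad c\,\Phi(s)=\Phi^2(s)\,c\qquad(s\in S^\pm)
\end{equation}
hold in $G$.

First we fix the constants of the iteration. For $j\geq0$ let
$$M_j=4^{2^j},\qquad N_j=3\cdot2^j,\qquad
\delta_j=\delta M_j^{-2},\qquad \tau_j=\delta M_j^{-1/2}.$$
They satisfy
\begin{equation}\label{const}
M_{j+1}=M_j^2,\qquad M_j\delta_j=\tau_{j+1}\leq\tau_j,\qquad
M_j4^{-N_j}\delta_j=\delta_{j+1}.
\end{equation}
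Define
$$r_0=1,\qquad r_{j+1}=r_j-\tau_j-(m+N_j)\delta_j.$$
The decrements form a convergent series whose sum is proportional to
$\delta$. We choose $\delta>0$ so that $r_j\geq1/2$ for all $j$.

Next we choose representatives of the germs. If $f$ represents an element
of $\TT_n$, then $f(\lambda x)/\lambda-x$ tends to zero in the $C^1$
topology on $B(3)$ as $\lambda\to0$. Multiply it by a fixed bump function
which is supported in $B(3)$ and equal to $1$ on $B(2)$, and add $x$. The
result is a diffeomorphism of $\R^n$, uniformly $C^1$ close to the identity.
Do this for $\rho(t)$ and for $\rho(s)$, $s\in S$, with a common small
$\lambda$. We denote the resulting diffeomorphisms again by $t$ and $s$.
In particular the free group $W$ now acts on $\R^n$, and the relations
(\ref{rel}) hold at every point of $B(1)$. Put
$$D_i(x)=\max_{s\in S^\pm}d_{\Phi^i(s)}(x)\qquad(i=0,1,2).$$
If $\lambda$ is small enough, then $t$ and $c$ are $2$-bi-Lipschitz, and on
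all of $\R^n$ we have
\begin{equation}\label{small}
d_t\leq\tau_0,\qquad D_0\leq\delta_0,\qquad D_1\leq D_0,\qquad
D_2\leq D_1/8.
\end{equation}
The last two inequalities follow from Lemma \ref{comm}, applied to the maps
$s$ and to the maps $\Phi(s)$ respectively. It suffices to show that $D_0$
vanishes on $B(1/2)$.

For $x\in B(1)$, the second relation in (\ref{rel}) gives
$$d_{\Phi(s)}(x)\leq2\,|c\,\Phi(s)x-cx|=2\,d_{\Phi^2(s)}(cx).$$
Together with (\ref{small}), this yields
\begin{equation}\label{gain}
D_1(x)\leq D_1(cx)/4\qquad(x\in B(1)).
\end{equation}

Now define diffeomorphisms $t_j$ of $\R^n$ by
$$t_0=t,\qquad t_{j+1}=t_j^{-1}\,c\,t_j.$$
Since $2(M_j/2)^2=M_{j+1}/2$, the map $t_j$ is $(M_j/2)$-bi-Lipschitz.
We claim that the following hold for every $j$ and every $x\in B(r_j)$.
\begin{itemize}
\item[$({\rm a}_j)$] $d_{t_j}(x)\leq\tau_j$.
\item[$({\rm b}_j)$] $D_0(x)\leq\delta_j$.
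\item[$({\rm c}_j)$] $t_j\,s\,x=\Phi(s)\,t_j\,x$ for every $s\in S^\pm$.
\end{itemize}
For $j=0$ they are contained in (\ref{rel}) and (\ref{small}). Assume them
for $j$, and let $x\in B(r_{j+1})$. Put $z=t_jx$. By $({\rm a}_j)$,
$$|z|\leq r_j-N_j\delta_j.$$
Since $c\in S$, it follows from $({\rm b}_j)$ that all the points
$z,cz,\dots,c^{N_j}z$ lie in $B(r_j)$.

To begin with,
$$d_{t_{j+1}}(x)=|t_j^{-1}cz-t_j^{-1}z|\leq M_j\,d_c(z)
\leq M_j\delta_j=\tau_{j+1},$$
which is $({\rm a}_{j+1})$.

Next, $({\rm c}_j)$ gives $d_s(x)\leq M_j\,d_{\Phi(s)}(z)$. Applying
(\ref{gain}) $N_j$ times, and then (\ref{small}), $({\rm b}_j)$ and
(\ref{const}), we obtain
$$D_0(x)\leq M_jD_1(z)\leq M_j4^{-N_j}D_1(c^{N_j}z)
\leq M_j4^{-N_j}\delta_j=\delta_{j+1}.$$
This is $({\rm b}_{j+1})$.

Finally put $y=t_{j+1}x$, so that $t_jy=cz$. By $({\rm a}_{j+1})$ we have
$|y|\leq r_j-m\delta_j$. Hence, by $({\rm b}_j)$, the point $y$ stays in
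$B(r_j)$ while the letters of $\Phi(s)$ are applied to it. Using
$({\rm c}_j)$ for each of these letters, we get
$$t_j\,\Phi(s)\,y=\Phi^2(s)\,t_j\,y.$$
On the other hand, $({\rm c}_j)$ at $x$ and (\ref{rel}) at $z$ give
$$t_j\,t_{j+1}\,s\,x=c\,t_j\,s\,x=c\,\Phi(s)\,z=\Phi^2(s)\,c\,z
=\Phi^2(s)\,t_j\,y.$$
As $t_j$ is injective, $t_{j+1}sx=\Phi(s)y$. This is $({\rm c}_{j+1})$, and
the claim is proved.

Since $r_j\geq1/2$ and $\delta_j\to0$, the inequalities $({\rm b}_j)$ show
that $D_0=0$ on $B(1/2)$. Thus $\rho(s)$ is trivial for every $s\in S$.
\qed

\section{Proof of Theorem \ref{A}}

Call a nondegenerate compact interval {\em dyadic} if its endpoints are
dyadic rationals. An increasing homeomorphism between two such intervals is
{\em dyadic} if it is piecewise linear, with finitely many break points, all
of them dyadic rationals, and with slopes in $2^{\Z}$. The group $F$
consists of the dyadic homeomorphisms of $[0,1]$. For a dyadic interval
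$J\subset[0,1]$, let $F_J$ be the subgroup of the elements supported in $J$.
We use the following standard facts, for which see \cite{CFP}.

\begin{itemize}
\item[(F1)] Any two dyadic intervals are related by a dyadic homeomorphism.
In particular $F_J$ is isomorphic to $F$, and is finitely generated.
\item[(F2)] The group $[F_J,F_J]$ consists of the elements of $F_J$ which
are the identity near both endpoints of $J$.
\item[(F3)] The group $[F,F]$ is infinite and simple, and is contained in
every nontrivial normal subgroup of $F$.
\end{itemize}

Let $\rho:F\to\GG_n$ be a homomorphism. By (F3), $F$ is not residually
finite, whereas finitely generated linear groups are residually finite by
Malcev's theorem. So the representation $F\to GL(n,\R)$ given by the
derivative at $0$ has a nontrivial kernel. Again by (F3), $\rho$ maps
$G=[F,F]$ into $\TT_n$.

Let $J=[1/4,3/4]$, $J'=[3/8,5/8]$ and $K=F_J$. By (F1) there is an element
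$t\in F_{[1/8,7/8]}$ with $t(J)=J'$. By (F2), $t$ and $K$ lie in $G$, and
$$tKt^{-1}=F_{J'}\subset[K,K].$$
The dyadic intervals $J'$ and $t(J')$ are contained in the interior of $J$.
By (F1), the restriction of $t$ to $J'$ therefore extends to an element
$c\in K$. Since $c$ and $t$ agree on $J'$, we have $tht^{-1}=chc^{-1}$ for
every $h\in F_{J'}$.

Proposition \ref{key} shows that $\rho$ is trivial on $K$. By (F3) it is
trivial on $[F,F]$, as required.
\qed

\section{Proof of Theorem \ref{B}}

It is enough to treat $n=2$, since we may take the product with the
identity of $\R^{n-2}$. The germs will be assembled from families of
diffeomorphisms which violate the group law only far from the origin.

Let $H=\{(x,y)\in\R^2\mid y\geq0\}$ and $p=(0,1)$. Let $\DD$ be the group
of the $C^\infty$ diffeomorphisms of $\R^2$ which are the identity on
$\{y\leq1/2\}$. We use the topology of uniform convergence of all
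derivatives on compact sets.

Suppose that $e:H\to\R^2$ is a proper smooth embedding. For $f\in\DD$,
define $f^e$ to be $efe^{-1}$ on $e(H)$ and the identity elsewhere. This
is a diffeomorphism, because $e(\{y\geq1/2\})$ is a closed set contained
in the interior of $e(H)$. The map $f\mapsto f^e$ is a homomorphism, and
it is continuous since $e$ is proper.

\begin{definition}
A group $G$ has {\em property} (P) if for every finite set $S\subset G$,
every $g\in S\setminus\{1\}$, every compact set $C\subset\R^2$ and every
neighbourhood $\UU$ of the identity in $\DD$, there are $f_s\in\UU$
($s\in S$) such that $f_g(p)\neq p$ and
$$f_af_b=f_{ab}\ \mbox{ on }C\qquad\mbox{whenever }a,b,ab\in S.$$
\end{definition}

Theorem \ref{B} follows from the next two lemmas.

\begin{lemma}
Every group in $\CC$ has property {\rm (P)}.
\end{lemma}

\bd
The trivial group has (P) vacuously. Property (P) is preserved under (C1),
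since it concerns finite subsets. It is preserved under (C2), since a
family can be pulled back from a quotient in which $g$ survives.

For (C3) we use a truncated form of the usual induced action. Let
$\chi:G\to\Z$ be an epimorphism whose kernel $K$ has (P), and choose
$t\in G$ with $\chi(t)=1$. Let $S,g,C,\UU$ be given, with $\UU$ open. Take
a smooth function $\beta$ on $\R$, equal to $0$ on $(-\infty,1/2]$ and to
$1$ on $[3/4,\infty)$, and put
$$\tau(x,y)=(x+\delta\beta(y),y).$$
Fix $\delta>0$ so small that $\tau^{\chi(s)}\in\UU$ for all $s\in S$. If
$\chi(g)\neq0$, the maps $f_s=\tau^{\chi(s)}$ have the required
properties. So assume that $g\in K$.

Let $U=(-\delta/2,\delta/2)\times(3/4,\infty)$. The sets $U_i=\tau^i(U)$,
$i\in\Z$, are mutually disjoint. Choose a proper smooth embedding
$e:H\to\R^2$ with $e(H)\subset U$ and $e(p)=p$. Choose $N\geq0$ such that
$|i|+|\chi(s)|\leq N$ whenever $s\in S$ and $U_i$ meets $C$. The elements
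$$k(s,i)=t^{-i-\chi(s)}\,s\,t^i\in K$$
satisfy $k(g,0)=g$ and
\begin{equation}\label{cocycle}
k(ab,i)=k(a,i+\chi(b))\,k(b,i).
\end{equation}
Apply property (P) of $K$ to the element $g$ and the sets
$$S'=\{k(s,i)\mid s\in S,\ |i|\leq N\},\qquad
C'=e^{-1}\Bigl(\bigcup_{|i|\leq N}\tau^{-i}(C)\Bigr).$$
Note that $C'$ is compact. We obtain maps $h_k$ ($k\in S'$), as close to
the identity as we like. Define
$$f_s=\tau^{\chi(s)}\prod_{|i|\leq N}\tau^i\,(h_{k(s,i)})^e\,\tau^{-i}.$$
The factors of the product have disjoint supports. Since $\delta$, $e$ and
$N$ were fixed beforehand, we can arrange that $f_s\in\UU$ for all
$s\in S$. Also $f_g(p)=e(h_g(p))\neq p$.

It remains to check the relations on $C$. On the complement of
$\bigcup_iU_i$, which is $\tau$ invariant, $f_s$ equals $\tau^{\chi(s)}$,
so they hold there. For $|i|\leq N$, the map $f_s$ sends $U_i$ to
$U_{i+\chi(s)}$ by the formula
$$\tau^{i+\chi(s)}\,(h_{k(s,i)})^e\,\tau^{-i}.$$
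Hence on $C\cap U_i$ the relations follow from (\ref{cocycle}) and the
choice of $N$ and $C'$.
\qed

\begin{lemma}
A countable group $G$ with property {\rm (P)} embeds in the group of germs
of $C^\infty$ diffeomorphisms of $(\R^2,0)$ infinitely tangent to the
identity.
\end{lemma}

\bd
We may assume that $G$ is nontrivial. Choose finite sets
$S_1\subset S_2\subset\cdots$ with union $G$, and elements
$g_j\in S_j\setminus\{1\}$ among which each nontrivial element of $G$ occurs
infinitely often. Using mutually disjoint open sectors with vertex $0$,
choose proper smooth embeddings $e_j:H\to\R^2$ whose images are disjoint
and miss $0$, such that $e_j(p)\to0$.

Let $B$ be the closed unit disc. Apply (P) to $S_j$, $g_j$ and the compact
set $e_j^{-1}(B)$. We get maps $f_{j,s}$ ($s\in S_j$), which may be chosen
so that
$$\|(f_{j,s})^{e_j}-\id\|_{C^j(B)}\leq2^{-j}.$$
Put $f_{j,s}=\id$ for $s\notin S_j$. For $s\in G$, let $f_s$ be the map equal
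to $(f_{j,s})^{e_j}$ on each $e_j(H)$, and to the identity elsewhere. Then
$$f_s-\id=\sum_j\bigl((f_{j,s})^{e_j}-\id\bigr).$$
The series converges on $B$ with all its derivatives, and each term vanishes
near $0$. So $f_s$ defines a germ of $C^\infty$ diffeomorphism infinitely
tangent to the identity.

Each $f_s$ preserves each $e_j(H)$. Given $a,b\in G$, the identity
$f_af_b=f_{ab}$ therefore holds on $B$ outside finitely many of the sets
$e_j(H)$. These sets are closed and miss $0$, so the identity holds for the
germs. Finally, if $g\neq1$, then $f_g$ moves $e_j(p)$ for infinitely many
$j$, so its germ is nontrivial.
\qed

\section{A metabelian example in dimension one}

The hypothesis $n\geq2$ in Theorem \ref{B} cannot be dropped, even in
class $C^1$. The proof below follows the growth of displacements along
orbits, a method used in \cite{Mc,BMNR}.

\begin{proposition}
The group $\BS^3$ does not embed in the group of the orientation preserving
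germs in $\GG_1$.
\end{proposition}

\bd
Suppose it does, and let $a_i,b_i$ be the generators of the $i$-th factor.
Two of the $b_i$ are nontrivial on the same side of $0$. We may assume that
these are $b_1$ and $b_2$, and that the side is the positive one. In the
coordinate $u=-\log x$, our germs become germs at $+\infty$ with bounded
displacement and with derivative tending to $1$. We measure the
displacements $d_f$ in this coordinate.

Choose $u_0$ so large that the defining relations hold on $[u_0,\infty)$, and
that the derivatives of the generators and their inverses lie in
$[0.99,1.01]$ on all the intervals involved. From
$b_ia_i^{-1}=a_i^{-1}b_i^2$ and $b_1a_2=a_2b_1$ we get, for $u\geq u_0$,
\begin{equation}\label{double}
d_{b_i}(a_i^{-1}u)\geq1.9\,d_{b_i}(u),\qquad
d_{b_1}(a_2u)\geq0.99\,d_{b_1}(u).
\end{equation}
The second inequality also holds with the indices exchanged.

Let $i=1$ or $2$. If $b_i$ moves a point $u\geq u_0$, then the
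$a_i^{-1}$ orbit of $u$ leaves $[u_0,\infty)$, by (\ref{double}) and the
boundedness of $d_{b_i}$. There are arbitrarily large such $u$, so
$a_i>\id$ on $[u_0,\infty)$. Moreover $a_iu$ is again moved by $b_i$. Hence
for every large $v$, the interval $[v,a_iv]$ contains a point moved by $b_i$.

Fix a large $v$. Exchanging the indices if necessary, assume that
$d=d_{a_2}(v)\geq d_{a_1}(v)$. On $[v-2d,v+2d]$ we then have
$$0.9\,d\leq d_{a_2}\leq1.1\,d,\qquad d_{a_1^{-1}}\leq1.1\,d.$$
Start from a point of $[v,v+d]$ moved by $b_1$. At each step apply
$a_1^{-1}$ if the current point is at least $v$, and apply $a_2$ otherwise.
The resulting sequence stays in $[v-1.1\,d,\,v+1.1\,d]$, and $a_2$ is never
applied three times in a row. By (\ref{double}), every three steps multiply
$d_{b_1}$ by at least $1.9\cdot0.99^2>1$. This contradicts the boundedness
of $d_{b_1}$.
\qed

\end{document}
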